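\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\def\nCM{\operatorname{nCM}}
\def\CM{\operatorname{CM}}
\def\Pic{\operatorname{Pic}}
\def\SL{\operatorname{SL}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
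\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}

\begin{document}

\title{Local cohomology annihilators and functorial Macaulayfication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M05, 14E15; Secondary 13D45, 13H10, 14L30}
\keywords{functorial Macaulayfication, equivariant Macaulayfication, local cohomology annihilator, p-standard system of parameters, torus action}

\begin{abstract}
By a theorem of \v{C}esnavi\v{c}ius, a quasi-excellent Noetherian scheme can be made Cohen-Macaulay without changing its Cohen-Macaulay locus. We prove that this cannot be done functorially. No such sequence of blowing ups commutes with smooth morphisms, either for reduced schemes of finite type over any given field or for integral schemes of finite type over $\bZ$. In characteristic zero, allowing arbitrary proper morphisms does not help. For group actions, invariant flags coming from p-standard systems of parameters give an equivariant construction for finite groups, and for unipotent groups in positive characteristic, while none exists in general for a group of rank at least two. We also exhibit a reduced compact complex space which no blowing up with center in its non-Cohen-Macaulay locus makes Cohen-Macaulay.
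\end{abstract}
\maketitle

\section{Introduction}

For a Noetherian scheme $X$, write $\CM(X)$ for the set of its Cohen-Macaulay points and $\nCM(X)$ for the complement. Following Faltings \cite{fa}, a proper birational morphism $Y\to X$ with $Y$ Cohen-Macaulay is called a Macaulayfication. We call it {\it strong} if it is an isomorphism over $\CM(X)$. After the work of Faltings, Brodmann \cite{br} and Goto \cite{go} on small non-Cohen-Macaulay loci, Kawasaki \cite{ka} obtained Macaulayfications in all dimensions. His centers are built from the p-standard systems of parameters of N.~T.~Cuong \cite{cu}, in which each parameter annihilates the lower local cohomology of the quotient by the following ones. N.~T.~Cuong and D.~T.~Cuong \cite{cc} showed that such systems exist exactly on quotients of Cohen-Macaulay local rings, and used them to control local cohomology annihilators under localization. \v{C}esnavi\v{c}ius \cite{ce} proved that every quasi-excellent Noetherian scheme has a projective strong Macaulayfication. Recently MacBrough \cite{mb} constructed Macaulayfications which are also normal.

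These constructions depend on choices of parameters. In contrast, resolution of singularities in characteristic zero can be carried out by blowing ups which preserve the regular locus and commute with smooth morphisms, see \cite{ko, te}. This functoriality is what carries it over to group actions, stacks and analytic spaces. One is thus led to ask whether strong Macaulayfication can be made functorial too. To our knowledge the question has not been decided in any characteristic, and our purpose here is to answer it.

A {\it strong Macaulayfication by blowing ups} of $X$ is a finite sequence of blowing ups $X_r\to\cdots\to X_0=X$ whose centers lie over $\nCM(X)$ and whose last term is Cohen-Macaulay. A rule attaching such a sequence, or just a strong Macaulayfication, to each scheme of a given class is {\it functorial} if it commutes with pull-back along surjective smooth morphisms between schemes of the class. Our first main result says that no such rule exists.

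\begin{theorem}\label{main1}
Let $k$ be a field.
\begin{enumerate}[(a)]
\item There is no functorial strong Macaulayfication by blowing ups for reduced equidimensional affine schemes of finite type over $k$.
\item There is no functorial strong Macaulayfication by blowing ups for integral affine schemes which are flat and of finite type over $\bZ$.
\item If $k$ is algebraically closed of characteristic zero, there is no functorial strong Macaulayfication, projective or not, for equidimensional affine schemes of finite type over $k$.
\end{enumerate}
\end{theorem}

The singularity responsible for (a) is mild. It is an isolated non-Cohen-Macaulay point of a fourfold, and its only non-zero lower local cohomology module has length one. The scheme responsible for (c) is not reduced. Macaulayfications which are allowed to change singular Cohen-Macaulay points are not concerned by the theorem.

The obstruction comes from symmetry, as does the familiar one for the pinch point in resolution of singularities (see \cite[Chapter 3]{ko}). The second main result shows how it depends on the group. By a projective $G$-scheme we mean a $G$-stable closed subscheme of the projective space of a representation of $G$.

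\begin{theorem}\label{main2}
Let $G$ be a smooth affine group over an algebraically closed field $k$.
\begin{enumerate}[(a)]
\item Suppose that $G$ is finite, or that $k$ has positive characteristic and the identity component of $G$ is unipotent. Then every equidimensional projective $G$-scheme has a strong Macaulayfication by blowing ups with $G$-stable centers.
\item If $G$ contains a torus of dimension two, then some equidimensional projective $G$-scheme has no such Macaulayfication.
\end{enumerate}
\end{theorem}

On a non-algebraic space a symmetry can be forced on all centers. This gives a statement which mentions neither groups nor functoriality.

\begin{theorem}\label{main3}
There is a reduced closed analytic subspace $\cX$ of a compact K\"ahler manifold such that no blowing up of $\cX$ with center in $\nCM(\cX)$ is Cohen-Macaulay.
\end{theorem}

The positive result rests on local cohomology annihilators. A p-standard system is built by taking an annihilator $t$ of the lower local cohomology, passing to the quotient by $t$, and repeating. If every step can be made invariantly, one gets Theorem \ref{main2}(a). For the negative results, $t$ is a uniformizer of a discrete valuation ring. We choose algebras over it whose torus weights occur at most once, and show that the quotient by $t$ of a suitable chart of any equivariant blowing up is a flat degeneration of the original quotient. The localization theorem for annihilators in \cite{cc} then shows that none of its local cohomology modules disappears. Multiplicity-free algebras and their degenerations have been much studied, see \cite[Chapter 10]{st} and \cite{ab}; what we add is their use as an obstruction to Macaulayfication.

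Section \ref{s2} proves this persistence of local cohomology (Theorem \ref{persist}), and Section \ref{s3} constructs the rings to which it is applied. Theorem \ref{main2} is proved in Section \ref{s4}. Section \ref{s5} treats arbitrary proper morphisms. In Section \ref{s6} we deduce Theorems \ref{main1} and \ref{main3} and discuss what remains open.

\section{Local cohomology of graded models}\label{s2}

For a Noetherian local ring $(R,\fm)$ of dimension $d$ we put $\fa_i(R)=\Ann_R H^i_\fm(R)$ and $\fa(R)=\fa_0(R)\cdots\fa_{d-1}(R)$. We will need the following localization property. For rings with a dualizing complex it goes back to Schenzel \cite{sc}.

\begin{lemma}\cite[Theorem 1.3 and Corollary 3.4]{cc}\label{loc}
If $R$ is a quotient of a Cohen-Macaulay local ring and $\fp\in\Spec R$, then $\fa_{i+\dim R/\fp}(R)R_\fp\subseteq \fa_i(R_\fp)$ for all $i\geq0$.
\end{lemma}

In this section $V$ is a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $\kappa$. Gradings are by $\bZ^n$, and $T$ denotes the corresponding split torus. The $T$-stable closed subschemes of the spectrum of a graded ring are those defined by homogeneous ideals.

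\begin{definition}\label{def}
A finitely generated graded $V$-algebra $A$ is {\it monomial} if it has a $V$-basis $(e_m)_{m\in S}$, where $0\in S\subseteq\bZ^n$, $\deg e_m=m$ and $e_0=1$, such that
\begin{enumerate}[(i)]
\item each product $e_me_{m'}$ is either zero or a unit of $V$ times $e_{m+m'}$;
\item $e_me_{-m}=0$ whenever $m\neq0$ and $\pm m\in S$.
\end{enumerate}
A {\it model} of $A$ is a finitely generated graded $V$-subalgebra $C$ of $A_K=A[1/t]$ such that $C[1/t]=A_K$ and $C_0=V$.
\end{definition}

By (ii), $C_+=\bigoplus_{m\neq0}C_m$ is an ideal of any model $C$, so $\fm_C=tC+C_+$ is a maximal ideal. Of course $A$ is a model of itself.

\begin{lemma}\label{chart}
Let $C$ be a model of $A$ and let $I\subseteq C$ be a homogeneous ideal containing a power of $t$. Then the blowing up of $I$ has a $T$-stable affine open subscheme which is the spectrum of a model of $A$.
\end{lemma}
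\begin{proof}
Write $I_0=t^aV$ and consider the chart $C'=C[I/t^a]\subseteq A_K$. It is graded and finitely generated, and $C'[1/t]=A_K$. Its part of degree zero is spanned by products $c\,(g_1/t^a)\cdots(g_l/t^a)$ of total degree zero, with $c\in C$ and $g_i\in I$ homogeneous. If some factor has non-zero degree, the product lies in the ideal $(A_K)_+$ and therefore vanishes. Otherwise it lies in $V$. Hence $C'_0=V$.
\end{proof}

The next proposition is where both the multiplicity one and the units in Definition \ref{def} are used.

\begin{proposition}\label{degen}
Let $C$ be a model of a monomial algebra $A$ and put $\bar A=A/tA$. There is a finitely generated graded $\kappa[s]$-subalgebra $D\subseteq\bar A[s,s^{-1}]$, with $\deg s=0$, such that
$$D_0=\kappa[s],\qquad D[1/s]=\bar A[s,s^{-1}],\qquad D/sD\simeq C/tC,$$
the isomorphism being graded.
\end{proposition}
\begin{proof}
The ideal generated by $C_m$ is finitely generated, so $C_m$ is a finitely generated module over $C_0=V$. Thus for $m\in S$ it is generated by $f_m=t^{\varphi(m)}e_m$ for some $\varphi(m)\in\bZ$, and $\varphi(0)=0$. Suppose that $e_me_{m'}=ve_{m+m'}$ with $v$ a unit. Then
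$$f_mf_{m'}=v\,t^{c}f_{m+m'},\qquad c=\varphi(m)+\varphi(m')-\varphi(m+m'),$$
and $c\geq0$ because $C$ is a ring. The elements $g_m=s^{\varphi(m)}\bar e_m$ of $\bar A[s,s^{-1}]$ satisfy $g_mg_{m'}=\bar v\,s^cg_{m+m'}$ with the same $c$. If $e_me_{m'}=0$, both products vanish. Therefore $D=\bigoplus_{m\in S}\kappa[s]g_m$ is a ring, and $g_m\mapsto f_m$ induces an isomorphism $D/sD\simeq C/tC$. The two equalities are clear.

Let $f_{m_1},\ldots,f_{m_l}$ generate $C$. A monomial of degree $m$ in these elements is zero or a unit times $t^cf_m$ with $c\geq0$. Since these monomials span $Vf_m$, one of them has $c=0$. The same monomial in $g_{m_1},\ldots,g_{m_l}$ is a non-zero scalar multiple of $g_m$. So $D$ is finitely generated.
\end{proof}

\begin{theorem}\label{persist}
Let $C$ be a model of a monomial algebra $A$. For every $i$,
$$H^i_{\fm_A}(A/tA)\neq0\quad\Longrightarrow\quad H^i_{\fm_C}(C/tC)\neq0.$$
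In particular, if $A$ is not Cohen-Macaulay at $\fm_A$, then $C$ is not Cohen-Macaulay at $\fm_C$.
\end{theorem}
\begin{proof}
Take $D$ as in Proposition \ref{degen}. Put $\fp=D_+$, $\fn=\fp+sD$ and $R=D_\fn$. Since $D/\fp=\kappa[s]$, the ideal $\fp$ is prime and $\dim R/\fp R=1$. As $s\notin\fp$, the ring $R_\fp$ is the localization of $\bar A[s,s^{-1}]$ at the extension of the maximal ideal $\bar A_+$. Flat base change shows that $H^i_{\fp R_\fp}(R_\fp)\neq0$, so $\fa_i(R_\fp)$ is a proper ideal.

Lemma \ref{loc} now gives $\fa_{i+1}(R)\subseteq\fp R$, and thus $H^{i+1}_\fn(R)\neq0$. Each element of this module is killed by a power of $s$, so its submodule $0:s$ is non-zero. Since $s$ is a non-zero divisor of $R$, this submodule is a quotient of $H^i_\fn(R/sR)\simeq H^i_{\fm_C}(C/tC)$. This proves the implication.

A local ring is Cohen-Macaulay if and only if it has just one non-zero local cohomology module. The last assertion follows, because $t$ is a non-zero divisor of both $A$ and $C$.
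\end{proof}

\begin{corollary}\label{noblow}
Let $A$ be a monomial algebra which is not Cohen-Macaulay at $\fm_A$. Let $X_r\to\cdots\to X_0=\Spec A$ be blowing ups with $T$-stable centers, all disjoint from the fiber over $K$. Then $X_r$ is not Cohen-Macaulay.
\end{corollary}
\begin{proof}
On a $T$-stable affine open subscheme, each center is defined by a homogeneous ideal containing a power of $t$. By Lemma \ref{chart} and induction, $X_r$ has an open subscheme which is the spectrum of a model of $A$. Theorem \ref{persist} applies to this model.
\end{proof}

\section{Isolated non-Cohen-Macaulay points}\label{s3}

To use Corollary \ref{noblow} we need monomial algebras for which $A_K$ is Cohen-Macaulay and $A$ is not. In mixed characteristic they are classical.

\begin{example}\label{mixed}
(i) Let $\Delta$ be the six-vertex triangulation of the real projective plane. By Reisner \cite{re}, the Stanley-Reisner ring $\bQ[\Delta]$ is Cohen-Macaulay and $\mathbb F_2[\Delta]$ is not. The algebra $\bZ_{(2)}[\Delta]$ is monomial. So $\Spec\bZ[\Delta]$ has no strong Macaulayfication by blowing ups with torus-stable centers.

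(ii) Trung and Hoa \cite{th} proved that the Cohen-Macaulay property of the algebra of a finitely generated submonoid $S\subseteq\mathbb N^n$ can depend on the characteristic. If $\mathbb F_p[S]$ is Cohen-Macaulay, then so are $\bZ_{(p)}[S]$ and $\bQ[S]$. Hence there are $S$ and $p$ such that $\bQ[S]$ is Cohen-Macaulay and $\mathbb F_p[S]$ is not. The algebra $\bZ_{(p)}[S]$ is monomial, and the conclusion of (i) holds for the integral scheme $\Spec\bZ[S]$.
\end{example}

Over a field we replace the torsion in the homology of $\Delta$ by a gluing parameter around a triangle. Let $k$ be any field and put
$$\Lambda=k[\lambda,\lambda^{-1}],\qquad t=\lambda-1,\qquad V=\Lambda_{(t)},\qquad P=\Lambda[x_1,x_2,x_3].$$
Indices are read modulo $3$. We use repeatedly the following case of the depth lemma, over a finitely generated $k$-algebra: the kernel of a surjection from a Cohen-Macaulay module of pure dimension $d$ to one of pure dimension $d-1$ is Cohen-Macaulay of pure dimension $d$.

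Consider the $P$-modules $N_0=\bigoplus_i\Lambda[x_i,x_{i+1}]$ and $N_1=\bigoplus_i\Lambda[x_i]$, each summand being a quotient of $P$ by variables. Let $M$ be the kernel of
$$\delta:N_0\to N_1,\qquad \delta(f_1,f_2,f_3)=\big((f_3-\lambda f_1)|_{x_1},\,(f_1-f_2)|_{x_2},\,(f_2-f_3)|_{x_3}\big),$$
where $|_{x_i}$ means that the other variable is set to zero.

\begin{lemma}\label{M}
Let $\fm=(t,x_1,x_2,x_3)$. Away from $\fm$, the module $M$ is Cohen-Macaulay of pure dimension $3$. Moreover $H^0_\fm(M)=H^1_\fm(M)=0$ and $H^2_\fm(M)\simeq k$.
\end{lemma}
\begin{proof}
The map $\delta$ is surjective in positive degrees. In degree zero it is injective with cokernel $\Lambda/(t)$. So we have an exact sequence
$$0\longrightarrow M\longrightarrow N_0\longrightarrow N_1\longrightarrow P/\fm\longrightarrow0.$$
All the assertions follow, since $N_0$ and $N_1$ are Cohen-Macaulay of pure dimensions $3$ and $2$.
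\end{proof}

Let $u$ be a further variable and put $Q_i=\Lambda[x_i,x_{i+1},x_iu,x_{i+1}u]$. Let $\Sigma$ be the set of monomials in $x_1,x_2,x_3,u$ which belong to at least one of the rings $P,Q_1,Q_2,Q_3$. For $w\in\Sigma$ define
$$e_w\in P\times Q_1\times Q_2\times Q_3$$
as follows. Its component in a factor is $w$ if $w$ belongs to that factor and is zero otherwise, with one exception: if $w=x_1^nu^j$, its component in $Q_3$ is $\lambda^jw$.

For $w,w'\in\Sigma$, the product $ww'$ belongs to a factor if and only if both $w$ and $w'$ do. Hence $e_we_{w'}=0$ if $ww'\notin\Sigma$. If $ww'$ belongs to $Q_3$ and to no other factor, then $e_we_{w'}$ is a power of $\lambda$ times $e_{ww'}$. In the remaining cases $ww'$ is not in $Q_3$, or does not involve one of $u,x_1,x_3$, and then $e_we_{w'}=e_{ww'}$. Therefore
$$\tilde R=\bigoplus_{w\in\Sigma}\Lambda e_w$$
is a reduced ring, generated over $\Lambda$ by the six elements $e_{x_i}$ and $e_{x_iu}$. Its part of $u$-degree zero is $P$, and its part of $u$-degree one is isomorphic to $M$ as a $P$-module.

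\begin{lemma}\label{Rtilde}
The ring $\tilde R$ is Cohen-Macaulay of pure dimension $4$.
\end{lemma}
\begin{proof}
Let $R_i$ be the image of $\tilde R$ in $P\times Q_1\times\cdots\times Q_i$, so that $R_0=P$ and $R_3=\tilde R$. The kernels of the surjections from $R_i$ to $R_{i-1}$ and to $Q_i$ meet in zero. This gives exact sequences
$$0\longrightarrow R_i\longrightarrow R_{i-1}\oplus Q_i\longrightarrow D_i\longrightarrow0,$$
where $D_i$ is the quotient of $Q_i$ by the span of the monomials which belong to no earlier factor. Write $Q_i=\Lambda[a,b,a',b']/(ab'-ba')$ with $a=x_i$, $b=x_{i+1}$, $a'=au$, $b'=bu$. Then
$$D_1=\Lambda[a,b],\quad D_2=\Lambda[a,b,a']/(ba'),\quad D_3=\Lambda[a,b,a',b']/(ab',ba',a'b').$$
These are the Stanley-Reisner rings over $\Lambda$ of paths with one, two and three edges, so they are Cohen-Macaulay of pure dimension $3$. The rings $P$ and $Q_i$ are Cohen-Macaulay of dimension $4$, and the lemma follows by induction on $i$.
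\end{proof}

We can now define the two examples. Put $B=P/(x_1x_2x_3)$, and let $B\ltimes M$ be the trivial extension of $B$ by $M$. Let $R\subset\tilde R$ be the subring spanned by the $e_w$ whose degree in $u$ is different from $1$. Since $e_{x_iu}^2\in R$, the ring $\tilde R$ is finite over $R$, and $R$ is finitely generated by the Artin-Tate lemma.

\begin{proposition}\label{examples}
Put $X'=\Spec(B\ltimes M)$ and $X''=\Spec R$.
\begin{enumerate}[(a)]
\item $X'$ has pure dimension $3$ and carries an action of a torus of dimension $2$.
\item $X''$ is reduced of pure dimension $4$ and carries an action of a torus of dimension $4$.
\item Each of them has exactly one non-Cohen-Macaulay point, and neither has a strong Macaulayfication by blowing ups with torus-stable centers.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $B$ is Cohen-Macaulay of pure dimension $3$. By Lemma \ref{M}, $X'$ fails to be Cohen-Macaulay exactly at the point over $\fm$. Grade $B\ltimes M$ by
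$$\deg x_1=(2,0),\quad\deg x_2=(0,2),\quad\deg x_3=(-2,-2),\quad\deg u=(1,0).$$
The monomials not divisible by $x_1x_2x_3$ form a basis of $B$ and have distinct degrees in $2\bZ^2$. The basis elements $e_w$ of $M$ have distinct degrees in $(1,0)+2\bZ^2$. Condition (i) of Definition \ref{def} was checked above. Condition (ii) holds because a product of two basis elements other than $1$ is never a non-zero multiple of $1$. So $(B\ltimes M)\otimes_\Lambda V$ is monomial.

The ring $R$ is reduced, and $R\otimes_\Lambda V$ is monomial for the grading by exponents in $\bZ^4$. We have an exact sequence of $R$-modules
$$0\longrightarrow R\longrightarrow\tilde R\longrightarrow M\longrightarrow0,$$
where $R$ acts on $M$ through its quotient $P$. By Lemmas \ref{M} and \ref{Rtilde}, $R$ is Cohen-Macaulay away from the maximal ideal $\fn=tR+R_+$, it has depth $3$ at $\fn$, and $H^3_\fn(R)\simeq k$.

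In both cases the non-Cohen-Macaulay point is the one considered in Section \ref{s2}. So the last assertion follows from Corollary \ref{noblow} after the flat base change $\Lambda\to V$.
\end{proof}

At the bad point of $X'$ or $X''$, the only non-zero lower local cohomology module is $k$. The local ring is therefore Buchsbaum, and by Goto \cite{go} the blowing up of {\it every} parameter ideal is Cohen-Macaulay. So these points have many Macaulayfications, although none of their centers is stable under the torus.

\section{Equivariant Macaulayfication}\label{s4}

In this section $k$ is algebraically closed. Recall that a system of parameters $x_1,\ldots,x_d$ of a local ring $R$ is p-standard if $x_i\in\fa(R/(x_{i+1},\ldots,x_d))$ for $i=1,\ldots,d$. We use the following form of Kawasaki's theorem \cite[Theorem 4.1]{ka}, see also \cite[Section 3]{ce}.

\begin{theorem}[Kawasaki]\label{kawasaki}
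Let $R$ be an equidimensional local ring which is essentially of finite type over a field. Let $x_1,\ldots,x_d$ be a p-standard system of parameters and put $\fq_i=(x_i,\ldots,x_d)$. If $R/\fq_j$ is Cohen-Macaulay, then so is the blowing up of $\fq_j\fq_{j+1}\cdots\fq_d$.
\end{theorem}

The center depends only on the ideals $\fq_i$. It is therefore enough to make this flag of ideals invariant. For a projective $G$-scheme $D\subseteq\bP^N$ of pure dimension $e$, put
$$\fa_D=\prod_{i<e}\Ann_{\cO_D}\mathcal Ext^{N-i}_{\bP^N}(\cO_D,\omega_{\bP^N}).$$
This ideal sheaf is $G$-stable. By local duality its stalk at a closed point $y$ is $\fa(\cO_{D,y})$. So its zero set is $\nCM(D)$, which is nowhere dense.

\begin{lemma}\label{section}
Let $G$ be as in Theorem \ref{main2}(a), and let $D$ be a projective $G$-scheme of pure dimension $e\geq1$. For some $n>0$ there is a $G$-invariant section of $\fa_D(n)$ which does not vanish at any generic point of $D$.
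\end{lemma}
\begin{proof}
If $G$ is finite, choose by prime avoidance any section which does not vanish at the generic points, and take the product of its translates.

Suppose that $k$ has characteristic $p>0$ and that the identity component $G^\circ$ is unipotent. For an irreducible component $Z$ of $D_{\rm red}$, let $J_Z$ be the product of $\fa_D\cO_{D_{\rm red}}$ with the ideal of the union of the other components. It is $G^\circ$-stable and non-zero. For $n\gg0$ each $H^0(J_Z(n))$ is non-zero, so it contains a non-zero $G^\circ$-invariant section. This section vanishes on the other components, and hence not at the generic point of $Z$. Add these sections over all $Z$ and multiply the translates of the sum under $G/G^\circ$. We get a $G$-invariant section $\sigma$ of a twist of $\fa_D\cO_{D_{\rm red}}$ which does not vanish at any generic point.

Let $q$ be a power of $p$ such that the $q$-th power of the nilradical of $\cO_D$ is zero. The $q$-th power of a local lifting of $\sigma$ to $D$ does not depend on the lifting. These powers therefore glue to an invariant section on $D$. It lies in $\fa_D$, because the liftings can be chosen in $\fa_D$.
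\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Let $X$ have pure dimension $d$. Blow up the reduced subscheme $\nCM(X)$. The result is a projective $G$-scheme $Y$ of pure dimension $d$, which is Cohen-Macaulay outside the exceptional Cartier divisor $E$. Following an idea of \cite{ce}, we start the flag with a multiple $D_1$ of $E$ whose ideal is contained in $\fa_Y$. If $D_i$ is non-empty and $i<d$, let $D_{i+1}\subset D_i$ be the zero scheme of a section given by Lemma \ref{section}. All later terms are taken to be empty. Each $D_i$ is $G$-stable and is empty or of pure dimension $d-i$. Let $I$ be the product of the ideals of the $D_i$ in $\cO_Y$. It is $G$-stable, and it is the unit ideal outside $E$.

Let $y\in E$ be a closed point and let $l$ be the largest index with $y\in D_l$. For $i\leq l$ the ideal of $D_i$ at $y$ has the form $(r_1,\ldots,r_i)$, where $r_1,\ldots,r_l$ is part of a system of parameters and
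$$r_i\in\fa(\cO_{Y,y}/(r_1,\ldots,r_{i-1})).$$
The ring $\cO_{D_l,y}$ is Cohen-Macaulay. Indeed, either it is Artinian, or the section defining $D_{l+1}$ is a unit of it lying in $\fa(\cO_{D_l,y})$. So any completion of $r_1,\ldots,r_l$ to a system of parameters is p-standard when read in reverse order. Since $I_y=\prod_{i\leq l}(r_1,\ldots,r_i)$, Theorem \ref{kawasaki} shows that the blowing up of $I$ is Cohen-Macaulay over $y$. This proves (a).

\medskip
(b) Let $T\subseteq G$ be a torus of dimension two, acting on $X'$ as in Proposition \ref{examples}. The quotient $U=(G\times X')/T$ is an equidimensional affine $G$-scheme. Embed it in a representation of $G$, and let $X$ be its schematic closure in the projective completion. Suppose that $X$ has a strong Macaulayfication by blowing ups with $G$-stable centers. Pull it back along the smooth morphism $G\times X'\to X$. The centers are now stable under $G\times T$, so the sequence is the product of $G$ with a sequence of blowing ups of $X'$ with $T$-stable centers. The latter is a strong Macaulayfication, contrary to Proposition \ref{examples}.
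\end{proof}

\section{Proper modifications}\label{s5}

Corollary \ref{noblow} relies on invariant affine charts, and a proper scheme with a torus action need not have them. To deal with all proper morphisms we use a semisimple group. In this section $k$ is algebraically closed of characteristic zero, and
$$G=\SL_2\times\SL_2\times\SL_2,\qquad Z=\bP^1\times\bP^1\times\bP^1,\qquad V=k[t]_{(t)},\qquad K=k(t).$$
Twists on $Z$ are taken with respect to $\cO(1,1,1)$.

Let $\omega_i$ be the pull-back of $\omega_{\bP^1}$ from the $i$-th factor and put $\omega_{ij}=\omega_i\otimes\omega_j$ for each unordered pair $i\neq j$. The only non-zero cohomology groups of these bundles are $H^1(\omega_i)=k\eta_i$ and $H^2(\omega_{ij})=k\eta_{ij}$. The Euler sequence on the $j$-th factor gives an equivariant extension of $\omega_i$ by $\omega_{ij}$, whose connecting map sends $\eta_i$ to a non-zero multiple of $\eta_{ij}$. A $k[t]$-linear combination of these six extensions yields an equivariant exact sequence on $Z\times\bA^1$,
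\begin{equation}\label{ext}
0\longrightarrow\omega_{12}\oplus\omega_{23}\oplus\omega_{13}\longrightarrow W\longrightarrow\omega_1\oplus\omega_2\oplus\omega_3\longrightarrow0,
\end{equation}
whose connecting map $\partial$ is given by
$$\partial\eta_1=(1+t)\eta_{12}-\eta_{13},\qquad\partial\eta_2=\eta_{23}-\eta_{12},\qquad\partial\eta_3=\eta_{13}-\eta_{23}.$$
Its determinant is $\pm t$. Put
$$A=\bigoplus_{n\geq0}H^0(Z,\cO(n))\otimes k[t],\qquad N=\bigoplus_{n\in\bZ}H^0(Z\times\bA^1,W(n)),$$
and $X=\Spec(A\ltimes N)$. This is an affine $G$-scheme of pure dimension $5$.

\begin{lemma}\label{generic}
The scheme $X$ is Cohen-Macaulay where $t\neq0$. The representation $(A\ltimes N)_K$ of $G$ is a direct sum of pairwise non-isomorphic irreducible representations.
\end{lemma}
\begin{proof}
For $n\neq0$ the bundles $\omega_i(n)$ and $\omega_{ij}(n)$ have no cohomology in degrees $1$ and $2$. They have no sections if $n<2$. Hence $N$ is a finitely generated $A$-module, free over $k[t]$, whose fiber at $t=c$ is $\bigoplus_nH^0(Z,W_c(n))$. For $c\neq0$ the map $\partial$ is bijective, so $H^1(W_c(n))=H^2(W_c(n))=0$ for all $n$. The fiber is then a maximal Cohen-Macaulay module. The ring $A$ is Cohen-Macaulay for the same reason, and the first assertion follows.

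The highest weight of $A_n$ is $(n,n,n)$. For $n\geq2$, those of $N_n$ are the permutations of $(n-2,n,n)$ and of $(n-2,n-2,n)$, each occurring once. All these weights are distinct.
\end{proof}

\begin{lemma}\label{affine}
Let $Y\to X$ be a $G$-equivariant proper birational morphism which is an isomorphism where $t\neq0$. Then $Y$ has a $G$-stable affine open subscheme which contains $Y_K$ and meets the fiber $t=0$.
\end{lemma}
\begin{proof}
Let $\nu:\tilde Y\to Y$ be the normalization of $Y_{\rm red}$. Where $t\neq0$, it coincides with the family of cones $\Spec A$. By properness the vertices extend to a section $\sigma:\bA^1\to\tilde Y$, which consists of fixed points.

Let $y\in\tilde Y$ be any closed fixed point. By Sumihiro \cite{su}, it has a $G$-stable open neighborhood which embeds equivariantly in a projective space. Since $G$ is semisimple, some invariant form vanishes on the boundary of this neighborhood and not at $y$. So $y$ has a $G$-stable affine open neighborhood $U'=\Spec C'$. The group $G$ is transitive on the punctured cone, which is not affine. Therefore $U'_K$ is the whole cone, that is, $C'\subseteq C'\otimes_{k[t]}K=A_K$.

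By Lemma \ref{generic}, $C'$ is graded and $C'_0$ is its ring of invariants. The latter is a finitely generated $k[t]$-subalgebra of $K$, so it is the ring of an open subset of $\bA^1$. The ideal $C'_+$ is a sum of non-trivial irreducible representations and hence vanishes at every fixed point. Its zero set is a section over $\Spec C'_0$ which agrees with $\sigma$ generically, and so everywhere. Thus $y$ lies on $\sigma$. Each fiber of $U'\to\Spec C'_0$ contains only one closed orbit, so the closure of every orbit in $U'$ meets $\sigma$ inside $U'$.

Now take $y=\sigma(0)$. We claim that $\nu^{-1}(\nu(U'))=U'$. Let $z\in\tilde Y$ and $z'\in U'$ be closed points with $\nu(z)=\nu(z')$. The closure of $Gz'$ contains a point $\sigma(c)\in U'$. As $\nu$ is finite, the closure of $Gz$ contains a point over $\nu(\sigma(c))$. This point is fixed because $G$ is connected, and so it equals $\sigma(c)$. Since $U'$ is open and $G$-stable, it contains $z$.

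It follows that $\nu(U')$ is open in $Y$. It is affine by Chevalley's theorem \cite[6.7.1]{ega}, and it has the required properties.
\end{proof}

\begin{theorem}\label{proper}
The scheme $X$ has no $G$-equivariant strong Macaulayfication.
\end{theorem}
\begin{proof}
Suppose that $Y\to X$ is one. By Lemma \ref{generic} it is an isomorphism where $t\neq0$, and $t$ is a non-zero divisor on $Y$. Let $C$ be the ring of the open subscheme in Lemma \ref{affine}, tensored with $V$ over $k[t]$. It is a finitely generated Cohen-Macaulay $G$-stable $V$-subalgebra of $(A\ltimes N)_K$, in which $t$ is not invertible, and $C[1/t]=(A\ltimes N)_K$.

By Lemma \ref{generic}, $C$ is the direct sum of its intersections with the irreducible components. So $C$ is graded with $C_0=V$, and $C=C^0\oplus C^1$ with $C^0\subseteq A_K$ and $C^1\subseteq N_K$. Each $C^0_n$ is a power of $t$ times $A_n\otimes V$. The ring $C/tC$ has the same Hilbert function as $C[1/t]$, so it is Cohen-Macaulay of dimension $4$.

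Choose $l$ such that the $l$-th Veronese subring of $C^0$ is generated by $C^0_l$. Up to rescaling by powers of $t$, this subring is the $l$-th Veronese subring of $A\otimes V$. Hence its $\Proj$ is $Z_V$. The ring $C$ is finite over it and has $N'=\bigoplus_nC^1_{nl}$ as a direct summand. The module $N'$ defines an equivariant coherent subsheaf $\cW\subset W_K$ on $Z_V$ with $\cW[1/t]=W_K$. Since $N'/tN'$ has depth $4$, we get
\begin{equation}\label{van}
H^1(Z,\cW/t\cW)=0.
\end{equation}

An equivariant sheaf on $Z_V$ is determined by its fiber at a point of $Z$, as a representation of a Borel subgroup. The fiber of $W_K$ is a sum of six lines with distinct weights, and the fiber of $\cW$ is the sum of its intersections with these lines. So \eqref{ext} induces an exact sequence
$$0\longrightarrow\bigoplus t^{b_{ij}}\omega_{ij}\longrightarrow\cW\longrightarrow\bigoplus t^{b_i}\omega_i\longrightarrow0$$
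on $Z_V$, for some integers $b_i$ and $b_{ij}$. Its connecting map is the restriction of $\partial$,
$$\bigoplus Vt^{b_i}\eta_i\longrightarrow\bigoplus Vt^{b_{ij}}\eta_{ij}.$$
The six non-zero entries of $\partial$ are units of $V$. Therefore $b_i\geq b_{ij}$ whenever $i\neq j$. In the bases displayed, the determinant of the connecting map has valuation
$$1+(b_1-b_{12})+(b_2-b_{23})+(b_3-b_{13})\geq1.$$
So this map is not injective modulo $t$. Its kernel modulo $t$ is $H^1(Z,\cW/t\cW)$, which contradicts \eqref{van}.
\end{proof}

\section{Functorial Macaulayfication}\label{s6}

\begin{proof}[Proof of Theorem \ref{main1}]
Let a smooth affine group $G$ act on a scheme $X$. The action and the projection are two surjective smooth morphisms $G\times X\to X$. If a functorial sequence of blowing ups is defined for $X$ and $G\times X$, its pull-backs along these two morphisms agree. By induction on the steps, this says that each center is $G$-stable. Thus (a) follows from Proposition \ref{examples} applied to $X''$, and (b) from Example \ref{mixed}(ii). In each case the product of the example with the torus belongs to the class considered.

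For (c), take $X$ and $G$ as in Section \ref{s5}, and let $Y\to X$ be given by a functorial rule. The isomorphism between its two pull-backs gives a morphism $G\times Y\to Y$ over the action on $X$. It is a group action, since $Y$ is separated and the axioms hold on a schematically dense open subscheme. This contradicts Theorem \ref{proper}.
\end{proof}

If $k$ is infinite, an ideal stable under the $k$-points of the torus is already homogeneous. So in this case Theorem \ref{main1}(a) remains true for rules which are only required to commute with isomorphisms.

\begin{proof}[Proof of Theorem \ref{main3}]
Take $X''=\Spec R$ over $\mathbb C$, with its torus $T$ of dimension $4$ and its non-Cohen-Macaulay point $\fn$. Let $\bar X$ be a reduced $T$-equivariant projective closure of $X''$. Let $S$ be a general complex torus of dimension two, so that $S$ contains no divisors. Choose an injective homomorphism $m\mapsto\cL_m$ from $\bZ^4$ to $\Pic^0(S)$. A non-zero meromorphic section of $\cL_m$ has no zeros or poles. So it exists only for $m=0$, and then it is constant.

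The bundles $\cL_m$ define a principal $T$-bundle over $S$. Let $\cX\to S$ be the associated bundle with fiber $\bar X$. It is a reduced closed subspace of a projective bundle over $S$, which is a compact K\"ahler manifold. The fixed point $\fn$ gives a section $S_0\subset\cX$, and $\nCM(\cX)$ coincides with $S_0$ in a neighborhood of $S_0$.

Let $\mathcal J$ be a coherent ideal with zero set in $\nCM(\cX)$. Near $S_0$ it contains a power $\mathcal N^l$ of the ideal of $S_0$. The quotient $\cO_\cX/\mathcal N^l$ is the vector bundle on $S$ associated with the representation $R/\fn^l$ of $T$. Over a dense open subset of $S$, the subsheaf $\mathcal J/\mathcal N^l$ is a subbundle. Consider its Pl\"ucker coordinates with respect to a basis of weight vectors of $R/\fn^l$. The ratio of two non-zero coordinates, of weights $m$ and $m'$, is a meromorphic section of $\cL_{m-m'}$. Hence $m=m'$ and the ratio is constant. So over this open subset the subbundle is associated with a fixed $T$-stable subspace $J/\fn^l$ of $R/\fn^l$, and $J$ is a homogeneous ideal of $R$ containing $\fn^l$.

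Near a general point of $S_0$, the blowing up of $\mathcal J$ is therefore the product of an open subset of $S$ with the blowing up of $J$ near $\fn$. By Proposition \ref{examples}, it is not Cohen-Macaulay.
\end{proof}

None of our examples is normal. This is inherent in Section \ref{s2}: if the generic fiber of a monomial algebra is a normal toric variety, then its standard toric model is Cohen-Macaulay by Hochster's theorem. Theorem \ref{main2} also says nothing about groups of rank one, or about unipotent groups in characteristic zero. We have not been able to decide these cases.

\begin{question}
Is there a functorial strong Macaulayfication for normal varieties? Does the conclusion of Theorem \ref{main2}(a) hold for every smooth affine group of rank at most one?
\end{question}

\end{document}
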